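\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{as}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\law}{\overset{\mathcal{L}}{=}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title[General self-similarity with arbitrary symmetries]{Lamperti representations for general self-similar Markov processes with arbitrary symmetries and in arbitrary dimension}
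\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Markov process is self-similar in the general sense of V\'echambre if its law from any starting point is obtained from its law from a fixed point by a homeomorphism and a linear change of time. On a simply connected planar domain, V\'echambre represented such a process by a time-changed exponential functional of a bivariate L\'evy process. He assumed that the homeomorphisms form a $\Cc^2$ family and that the symmetry group of the process is discrete. We remove the assumption on the symmetries and lower the regularity to $\Cc^1$. The representation then holds with exactly one family of exceptions: the processes that jump at a constant rate to independent points with a fixed law. On a contractible manifold of any dimension, we prove that the process is a time-changed L\'evy process on a Lie group, in $\Cc^1$ coordinates, if and only if it satisfies a condition of Feller type. When the symmetry group is finite-dimensional, the representation holds with no differentiability assumption. Finally, we write the representation in every dimension $d$ as one triangular system driven by a L\'evy process in $\R^d$.
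\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a strong Markov process with c\`adl\`ag paths on a connected manifold $E$ of dimension $d\geq1$. Manifolds are Hausdorff, second countable and without boundary. We write $X_y$ for the process started at $y$ and $\zeta(X_y)$ for its life-time. From time $\zeta(X_y)$ on, the process stays at the point at infinity $\Delta$. It is never killed by a jump: if $\zeta(X_y)<\infty$, then $X_y(t)\to\Delta$ as $t\uparrow\zeta(X_y)$. Homeomorphisms of $E$ are extended so as to fix $\Delta$.

Lamperti \cite{Lam} proved that a Markov process on $]0,\infty[$ with the scaling property is the exponential of a time-changed L\'evy process. His representation has been extended to $\R$ and $\R^d$ \cite{CPR,ACGZ}, to coordinatewise scalings \cite{JY,CL} and to normed spaces \cite{SW}. Markov processes invariant under a Lie group are the subject of \cite{Liao}. In all these works the group of transformations is given in advance. V\'echambre \cite{V} asked what remains true when no group is given, and one only knows that the laws of the $X_y$ are images of each other.

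\subsection{General self-similarity and the known representation}

The following definition is that of \cite[Definitions 1.1 and 1.4]{V}. We use the numbering of the arXiv version of \cite{V}.

\begin{defi}[Invariance components]\label{def:ss}
Let $k\in\{0,1,\dots,\infty\}$, let $E$ be of class $\Cc^k$, and fix $y_0\in E$. The process $X$ is \textbf{self-similar with $\Cc^k$ invariance components} $(f_y,c_y)_{y\in E}$ if
\[ X_y\law f_y\big(X_{y_0}(c_y\,\cdot)\big)\qquad\text{for all }y\in E, \]
where the $f_y$ are homeomorphisms of $E$, the $c_y$ are positive numbers, and the maps $(y,x)\mapsto f_y(x)$, $(y,x)\mapsto f_y^{-1}(x)$ and $y\mapsto c_y$ are of class $\Cc^k$.
\end{defi}

Replacing $(f_y,c_y)$ by $(f_y\circ f_{y_0}^{-1},c_y/c_{y_0})$, we always take $f_{y_0}=\id$ and $c_{y_0}=1$. A $\Cc^0$-diffeomorphism means a homeomorphism. The following non-degeneracy assumption is in force throughout.

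\begin{as}\label{as:supp}
For every non-empty open set $O\subset E$ there is $t\geq0$ with $\PP(X_{y_0}(t)\in O)>0$.
\end{as}

This is Assumption 1 of \cite{V}, and it follows from the alternative Assumption 2 of that paper \cite[Lemma 7.1]{V}. The symmetry group of $X_{y_0}$ is
\[ \Sym(X_{y_0}):=\{h\in\Homeo(E):\ h(X_{y_0})\law X_{y_0}\}, \]
with the topology of locally uniform convergence.

The main result of \cite{V}, Theorem 1.6, concerns a simply connected domain $E\subset\R^2$. It assumes that $k\geq2$ \emph{and} that $\Sym(X_{y_0})$ is discrete. It gives a $\Cc^k$-diffeomorphism $\psi:\R^2\to E$, a L\'evy process $(\xi,\eta)$ in $\R^2$ and real numbers $\alpha,\beta$ such that, with $\varphi(t):=\int_0^te^{\alpha\xi(s)}ds$,
\begin{equation}\label{eq:V}
\zeta(X_{y_0})=\varphi(\infty),\qquad X_{y_0}(t)=\psi\Big(\xi(\varphi^{-1}(t)),\int_0^{\varphi^{-1}(t)}e^{\beta\xi(s-)}d\eta(s)\Big)\quad\text{for }t<\varphi(\infty).
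\end{equation}
On a general manifold, if $k\geq1$ and $\Sym(X_{y_0})$ is discrete, \cite[Theorem 1.8]{V} represents $X$ as a time-changed L\'evy process on an unspecified Lie group. The problem of finding a single representation by L\'evy processes in $\R^d$ for $d\geq3$ is raised in \cite[Section 1.5]{V}. We know of no later improvement of these results.

Discreteness is essential to the method of \cite{V}, where it forces suitably chosen components to be closed under composition. It excludes every process with a rotational symmetry, such as Euclidean or hyperbolic Brownian motion. It is also hard to check, since it concerns all the homeomorphisms of $E$.

\subsection{General results}

We call $X$ a \emph{resampling process} with rate $\kappa>0$ and law $\nu$ if, at the times of a Poisson process of rate $\kappa$, it jumps to independent points of law $\nu$, and it stays put in between. Its transition function is $e^{-\kappa t}\delta_x+(1-e^{-\kappa t})\nu$.

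\begin{theo}[Dimension 2]\label{th:2}
Let $X$ be self-similar with $\Cc^k$ invariance components on a simply connected domain $E\subset\R^2$. If $k\geq1$, then exactly one of the following holds.
\begin{itemize}
\item[(a)] $X_{y_0}$ has the representation \eqref{eq:V}, with $\psi$ a $\Cc^k$-diffeomorphism and $\beta\in\{0,1\}$.
\item[(b)] $X$ is a resampling process whose law $\nu$ has a continuous positive density.
\end{itemize}
For every $k\geq0$, {\rm(a)} holds under the following condition.
\begin{itemize}
\item[(D)] The compact subsets of $\Sym(X_{y_0})$ have bounded topological dimension.
\end{itemize}
\end{theo}

The first assertion makes no assumption on the symmetries. For instance, it gives \eqref{eq:V} whenever $X$ has continuous paths or has no invariant probability. Case (b) does occur, see Subsection \ref{ss:ex}. Condition (D) holds if $\Sym(X_{y_0})$ is discrete, totally disconnected, or a Lie group. So the smoothness assumption of \cite[Theorem 1.6]{V} can simply be deleted, with $\psi$ then a homeomorphism.

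We turn to arbitrary dimension. A L\'evy process $L$ on a Lie group is c\`adl\`ag, starts at the neutral element, and has independent stationary increments $L(s)^{-1}L(t)$.

\begin{defi}[Lamperti representation]\label{def:lamp}
A \textbf{Lamperti representation of class $\Cc^k$} of $X$ consists of a Lie group $S$, a $\Cc^k$-diffeomorphism $\psi:S\to E$ with $\psi(1)=y_0$, a continuous homomorphism $\chi:S\to\R_+^*$ and a L\'evy process $L$ on $S$ such that, for all $g\in S$,
\[ X_{\psi(g)}\law\Big(\psi\big(g\,L(\varphi^{-1}(\chi(g)t))\big),\ t\geq0\Big),\qquad \varphi(t):=\int_0^t\frac{ds}{\chi(L(s))}. \]
The right-hand side is $\Delta$ when $\chi(g)t\geq\varphi(\infty)$.
\end{defi}

Any such data define a self-similar process, whose components are the left translations and the values of $\chi$ \cite[Proposition 1.11]{V}. The next theorem says which self-similar processes arise in this way.

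\begin{theo}[Arbitrary dimension]\label{th:d}
Let $X$ be self-similar with $\Cc^k$ invariance components $(f_y,c_y)$ on a contractible manifold $E$.
\begin{itemize}
\item[(i)] If $k\geq1$, then $X$ has a Lamperti representation of class $\Cc^k$ if and only if the following condition holds.
\begin{itemize}
\item[(F)] For all $t\geq0$ and all compact $C\subset E$, $\PP(X_y(t)\in C)\to0$ as $y\to\Delta$ within $\{y:c_y=1\}$.
\end{itemize}
\item[(ii)] If $k\geq0$ and {\rm(D)} holds, then $X$ has a Lamperti representation of class $\Cc^k$.
\end{itemize}
\end{theo}

Condition (F) is the usual Feller condition at infinity, required only along one level set of $c$. It is void if that set is compact. On an interval, $\Sym(X_{y_0})$ is always discrete \cite[Lemma 7.2]{V}. Hence (ii) also removes the smoothness assumption from the one-dimensional result \cite[Theorem 1.5]{V}.

\subsection{Explicit results}

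All the representations in a given dimension can be written in one form. Below, $\delta Z(s):=Z(s)-Z(s-)$, and $\partial_j$ is the derivative of $Q(x,z)$ with respect to $z_j$.

\begin{theo}[Explicit result in dimension $d$]\label{th:expl}
Suppose that $E$ is contractible and that $X$ has a Lamperti representation of class $\Cc^k$. Then there are an integer $0\leq n\leq d/3$ and a smooth group law $x\star z=x+Q(x,z)$ on $\R^d$, with neutral element $0$, such that $Q_i(x,z)$ depends on $x$
\[ \text{only through }x_i\ \text{ if }i\leq n,\qquad\text{only through }x_1,\dots,x_{i-1}\ \text{ if }i>n. \]
There are also a $\Cc^k$-diffeomorphism $\psi:\R^d\to E$, a real number $\alpha$ and a L\'evy process $Z$ in $\R^d$, with Gaussian covariance matrix $\sigma$, such that, with $\varphi(t):=\int_0^te^{\alpha Z_{n+1}(s)}ds$,
\[ \zeta(X_{y_0})=\varphi(\infty),\qquad X_{y_0}(t)=\psi\big(U(\varphi^{-1}(t))\big)\quad\text{for }t<\varphi(\infty), \]
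where
\begin{equation}\label{eq:U}
\begin{split}
U_i(t)={}&\sum_j\int_0^t\partial_jQ_i(U(s-),0)\,dZ_j(s)+\frac12\sum_{j,l}\sigma_{jl}\int_0^t\partial_j\partial_lQ_i(U(s),0)\,ds\\
&+\sum_{s\leq t}\Big[Q_i(U(s-),\delta Z(s))-\sum_j\partial_jQ_i(U(s-),0)\,\delta Z_j(s)\Big].
\end{split}
\end{equation}
The integer $n$ is $0$ if and only if $S$ is solvable.
\end{theo}

For $i\leq n$, \eqref{eq:U} is an autonomous scalar equation. For $i>n$ there is no equation to solve, since $U_i$ is obtained by integration from $Z$ and $U_1,\dots,U_{i-1}$. These iterated integrals take the place of the exponential functional in \eqref{eq:V}. In dimension 3 the result reads as follows.

\begin{coro}[Dimension 3]\label{cor:3}
Let $X$ be self-similar with $\Cc^k$ invariance components on a simply connected domain $E\subset\R^3$. Assume {\rm(D)}, or assume $k\geq1$ and {\rm(F)}. Then, up to a $\Cc^k$-diffeomorphism, $X_{y_0}$ is either a L\'evy process on the universal cover $\widetilde{SL}_2(\R)$, or the process $U\circ\varphi^{-1}$, where
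\[ U(t)=\Big(\xi(t),\int_0^te^{\xi(s-)M}d\eta(s)\Big),\qquad\varphi(t)=\int_0^te^{\alpha\xi(s)+\langle a,\eta(s)\rangle}ds. \]
Here $(\xi,\eta)$ is a L\'evy process in $\R\times\R^2$, $M$ is a real $2\times2$ matrix, $\alpha\in\R$, and $a\in\R^2$ satisfies $M^{\top}a=0$.
\end{coro}

\subsection{Outline of the proofs and organization}

In general the $f_y$ do not form a group. In Section \ref{s:group} we place them in a transitive group $G$ of self-similarities, which may be infinite-dimensional. The stabilizer $H$ of $y_0$ preserves a probability measure of full support.

In Section \ref{s:lie} we assume that $H$ is finite-dimensional. Poincar\'e recurrence then yields a $G$-invariant Riemannian metric, and the closure of $G$ contains a simply transitive subgroup. This subgroup is the group $S$.

In Section \ref{s:smooth} we give a criterion for $H$ to be finite-dimensional when $k\geq1$. Applying a random symmetry at each step of the process does not change its law. This shows that a part of the transition kernel is continuous in total variation along certain leaves. Either this part separates nearby points of a leaf, and then $H$ is finite-dimensional, or it is constant on a non-compact set, which contradicts (F). In Section \ref{s:plane} we show that in the plane the second alternative leads to resampling.

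Section \ref{s:levy} describes L\'evy processes on contractible Lie groups. The main theorems are proved in Section \ref{s:proofs}. Section \ref{s:tech} contains three geometric lemmas.

\subsection{Examples and limits of the results}\label{ss:ex}

\emph{Resampling.} Let $E$ be the unit disc and $\nu$ the uniform law. Take a smooth function $\vartheta$ equal to $0$ on $]-\infty,1/4]$ and to $1$ on $[1/2,\infty[$. For $y\in E$ put
\[ w_y(x):=\vartheta\Big(\frac{1-|x|^2}{1-|y|^2}\Big)\,(y_1x_2-y_2x_1). \]
The vector field $(\partial w_y/\partial x_2,-\partial w_y/\partial x_1)$ has compact support and zero divergence, and it equals $y$ on $\{|x|\leq|y|\}$. Its time-one map $f_y$ preserves $\nu$ and sends $0$ to $y$. So the resampling process with law $\nu$ has the $\Cc^\infty$ components $(f_y,1)$. In particular, \eqref{eq:V} is false in general without an assumption on the symmetries.

By the Oxtoby--Ulam theorem \cite{OU}, applied to the sphere $E\cup\{\Delta\}$, every process in case (b) is a homeomorphic image of this example. The product of this example with a Brownian motion in $\R^{d-2}$ violates (F), so (F) is a real restriction for every $d\geq2$.

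\emph{Contractibility.} It cannot be replaced by simple connectedness in Theorem \ref{th:d}(i). Brownian motion on $\R^8\setminus\{0\}$ has the components $f_y(x)=yx$ and $c_y=|y|^{-2}$, where $yx$ is the product of octonions. Condition (F) is void. But $\R^8\setminus\{0\}$ is not homeomorphic to a Lie group, because a simply connected Lie group with $\pi_3=0$ is contractible.

\emph{The remaining case.} Our results do not cover the case where the components are merely continuous and (D) fails.

\section{The group of self-similarities and the change of time}\label{s:group}

From now on $E$ is contractible and $o:=y_0$. We write $gx$ for $g(x)$, $gm$ for the image of a measure $m$, and $\|m\|$ for the total variation norm. Besides standard Lie theory \cite{Kn}, we use the following classical results.
\begin{itemize}
\item[(T1)] A path-connected metrizable group whose compact subsets have bounded dimension is the image of a connected Lie group under a continuous bijective homomorphism \cite{GP}.
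\item[(T2)] A continuous action of a Lie group by $\Cc^k$-diffeomorphisms is jointly $\Cc^k$ \cite[Chapter V]{MZ}.
\item[(T3)] Let a connected manifold carry a distance that induces its topology. If the isometry group is transitive, then it is a Lie group and it acts properly; see \cite[Chapter VI]{MZ} and \cite{CKL}.
\item[(T4)] If a connected Lie group acts transitively on a contractible manifold with compact stabilizers, then the stabilizers are maximal compact subgroups. Hence every compact subgroup fixes a point (Cartan--Malcev--Iwasawa).
\item[(T5)] A continuous involution of a contractible manifold has a fixed point (Smith).
\end{itemize}

The group $\Homeo(E)$ is a separable metrizable topological group. Let $\mathcal G$ be the subgroup of $\Homeo(E)\times\R_+^*$ formed by the pairs $(g,\lambda)$ such that
\[ g(X_x(\lambda\,\cdot))\law X_{gx}\qquad\text{for all }x\in E. \]
If $(\id,\lambda)\in\mathcal G$ with $\lambda<1$, then $X_o(t)\law X_o(\lambda^nt)\to o$, contrary to Assumption \ref{as:supp}. So $g$ determines $\lambda$. We write $\lambda=c(g)$ and identify the pair with $g$.

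The compatibility relation of \cite[Proposition 2.1]{V} states that, under Assumption \ref{as:supp},
\[ f_{f_y(z)}\big(X_o(c_{f_y(z)}\,\cdot)\big)\law f_y\circ f_z\big(X_o(c_yc_z\,\cdot)\big)\qquad\text{for all }y,z\in E. \]
The two sides have the laws of $X_{f_y(z)}$ and $f_y(X_z(c_y\,\cdot))$. Thus $f_y\in\mathcal G$ and $c(f_y)=c_y$. Note also that $f_yo=y$.

By a \emph{curve} we mean a map $g:\R\to\mathcal G$ with $g(0)=\id$ such that $g(t)x$, $g(t)^{-1}x$ and $c(g(t))$ are $\Cc^k$ in $(t,x)$. The values of all curves form a path-connected group $\Gamma$, which contains every family of $\Cc^k$ components. If $g(1)$ belongs to the stabilizer $\Gamma_o$, then $t\mapsto f_{g(t)o}^{-1}g(t)$ is a curve in $\Gamma_o$ through $g(1)$. Therefore $c(\Gamma_o)$ is connected, and there are two cases:
\[ c(\Gamma_o)=\{1\}\quad\text{(the \emph{rigid case})},\qquad c(\Gamma_o)=\R_+^*\quad\text{(the \emph{scaling case})}. \]
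Put $G:=\Gamma$ in the rigid case and $G:=\Gamma\cap\ker c$ in the scaling case. Let $H_x$ be the stabilizer of $x$ in $G$, and let $H:=H_o\subset\Sym(X_o)$. The next proposition extends the construction of good components in \cite[Proposition 1.15]{V}.

\begin{prop}\label{p:good}
Assume $k\geq1$ or {\rm(D)}. In the scaling case, $X$ has $\Cc^k$ components with $c_y\equiv1$, and we use these from now on. In both cases $f_y\in G$, every element of $H$ lies on a curve in $H$, and
\begin{equation}\label{eq:c}
c_{gx}=c(g)\,c_x\qquad\text{for all }g\in G,\ x\in E.
\end{equation}
\end{prop}

\begin{proof}
In the rigid case only \eqref{eq:c} remains to be proved, and it follows from $f_{gx}^{-1}gf_x\in\Gamma_o$.

In the scaling case it suffices to find a curve $\gamma$ in $\Gamma_o$ with $c(\gamma(u))=e^u$. Indeed, the new components are then $f_y\,\gamma(-\log c_y)$, and a curve $h$ in $\Gamma_o$ gives the curve $h(t)\gamma(-\log c(h(t)))$ in $H$.

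Suppose $k\geq1$. Along some curve in $\Gamma_o$ the derivative of $\log c$ is not identically zero. After a translation and a change of parameter, we get a $\Cc^k$ arc $\gamma_0$ in $\Gamma_o$ with $\gamma_0(0)=\id$ and $c(\gamma_0(u))=e^u$ for $|u|<\epsilon$. Write $u=\sum_j\vartheta_j(u)$ as a locally finite sum of smooth functions with $|\vartheta_j|<\epsilon$ and $\vartheta_j(0)=0$. To do so, multiply $u$ by a partition of unity and cut each term into enough equal parts. Then $\gamma(u):=\gamma_0(\vartheta_1(u))\gamma_0(\vartheta_2(u))\cdots$ is as required.

Suppose $k=0$ and (D). The fibres of $\Gamma\ni g\mapsto(go,c(g))$ are translates of subsets of $\Sym(X_o)$. By Hurewicz's inequality for dimension-lowering maps, the compact subsets of $\Gamma$ have bounded dimension. By (T1), $\Gamma$ is a connected Lie group for a finer topology. The homomorphism $c$ maps its closed subgroup $\Gamma_o$ onto $\R_+^*$, so we can take for $\gamma$ a one-parameter subgroup.
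\end{proof}

We keep the assumption of Proposition \ref{p:good} in what follows. We now perform Lamperti's change of time, as in \cite[Section 3]{V}. Put
\[ a_x(t):=\int_0^{t\wedge\zeta(X_x)}c_{X_x(u)}\,du,\qquad Y_x:=X_x\circ a_x^{-1}. \]

\begin{lemma}\label{l:time}
Almost surely $a_x(\infty)=\infty$ and $a_x^{-1}(s)=\int_0^sdu/c_{Y_x(u)}$. The process $Y$ is strong Markov, and $gY_x\law Y_{gx}$ for $g\in G$. The law $\mu_x$ of $Y_x$ at an independent exponential time of mean one is a probability of full support on $E$, and $g\mu_x=\mu_{gx}$ for $g\in G$.
\end{lemma}

\begin{proof}
The strong Markov property is preserved when time is changed by the inverse of a continuous additive functional. If $X_{gx}$ is realized as $gX_x(c(g)\,\cdot)$, then \eqref{eq:c} gives
\begin{equation}\label{eq:a}
a_{gx}(t)=a_x(c(g)t),
\end{equation}
so that $Y_{gx}=gY_x$.

Let $T:=a_x(\infty)$. On $\{T<\infty\}$ the path of $Y_x$ is not relatively compact in $E$, for otherwise $\zeta(X_x)=\infty$ and $c$ is bounded below along the path. Fix a compact neighbourhood $V$ of $o$. Put $T_0:=0$, and let $T_{j+1}$ be the first exit time of $Y_x$ from $f_{Y_x(T_j)}(V)$ after $T_j$. On $\{T<\infty\}$ we have $T_j<T$ for all $j$. Let $q<1$ be the value of $\EE[e^{-T_1}]$ for the process started at $o$. The strong Markov property and the invariance give $\EE[e^{-T}]\leq\EE[e^{-T_j};T_j<T]\leq q^j$. Hence $T=\infty$ almost surely.

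The formula for $a_x^{-1}$ is a change of variable. By Assumption \ref{as:supp} and right continuity, $Y_o$ spends a positive time in any non-empty open set with positive probability. So $\mu_o$ has full support, and so does $\mu_x=f_x\mu_o$.
\end{proof}

\section{Construction of the group structure}\label{s:lie}

The aim of this section is the following proposition.

\begin{prop}\label{p:lie}
If the compact subsets of $H$ have bounded dimension, then $X$ has a Lamperti representation of class $\Cc^k$, with $\chi(g)=c_{\psi(g)}$.
\end{prop}

We first produce an invariant metric. The use of recurrence in a projective space is borrowed from proofs of Borel's density theorem, see \cite{Da}.

\begin{lemma}\label{l:metric}
Let a connected Lie group $G$ act faithfully and transitively on a contractible manifold $E$. Suppose that the stabilizer $H$ of $o$ preserves a probability of full support. Then $G$ preserves a Riemannian metric on $G/H$.
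\end{lemma}

\begin{proof}
Replace $G$ by its universal cover, which acts with discrete kernel. The stabilizer $H$ is connected, because $E$ is simply connected. Let $\fr h\subset\fr g$ be the Lie algebras, and let $\Phi(x)\subset\fr g$ be the Lie algebra of the stabilizer of $x$. Let $H'$ be the identity component of the normalizer of $H$, with Lie algebra $\fr h'$.

The Lie group $A:=H'/H$ acts freely on the right on $E=G/H$. Its orbit maps are closed embeddings, and its orbits are the components of the fibres of $\Phi$. By (T5), $A$ contains no non-trivial torus.

Fix $W\in\fr h$. The real Jordan decomposition gives $\ad W=D_1+D_2$, where $D_1$ is semisimple with imaginary spectrum and $D_2$ has real spectrum. Both are derivations, and both are polynomials in $\ad W$ without constant term. In particular they map $\fr h'$ into $\fr h$. The automorphisms of $G$ with differentials $e^{tD_1}$ and $e^{tD_2}$ therefore preserve $H$ and act trivially on $A$. They induce flows $u_t$ and $b_t$ on $E$, which commute with each other and with $A$. The product $u_tb_t$ is the action of $\exp(tW)$, and the $u_t$ lie in a compact group of homeomorphisms.

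By Poincar\'e's recurrence theorem there is a dense set of points $x$ such that $u_{t_j}b_{t_j}x\to x$ for some sequence $t_j\to\infty$. Fix such a point, and view $\Phi(x)$ as a point of the projective space of $\bigwedge^{\dim\fr h}\fr g$. Since $D_2$ has real spectrum, $\Phi(b_tx)=e^{tD_2}\Phi(x)$ converges, as $t\to\infty$, to a point $p$ fixed by all the $e^{tD_2}$. Along a subsequence, $e^{t_jD_1}$ converges to an automorphism $\omega$ that commutes with $D_2$. Then $\Phi(x)=\omega p$ is fixed by all the $e^{tD_2}$.

It follows that $b_tx=x\cdot z_t$ with $z_t\in A$. As $b_t$ commutes with $A$, $(z_t)$ is a one-parameter subgroup. The sequence $b_{t_j}x$ is relatively compact, and hence so is $z_{t_j}$. A one-parameter subgroup that does not tend to infinity has a torus as its closure. Thus $z_t=1$ for all $t$. By density $b_t=\id$. Since $\fr g$ acts faithfully by vector fields, and $b_t$ transforms these by $e^{tD_2}$, we get $D_2=0$.

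So every element of the linear Lie algebra $\fr q:=\ad\fr h$ is semisimple with imaginary spectrum. The elements of $[\fr q,\operatorname{rad}\fr q]$ are nilpotent, hence zero. Thus $\fr q$ is the sum of its centre and of a semisimple ideal. That ideal contains no copy of $\fr{sl}_2(\R)$, so it generates a compact group by Weyl's theorem. The centre generates a relatively compact group. Hence $\Ad H$ is relatively compact and preserves a scalar product on $\fr g/\fr h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lie}]
The map $(y,h)\mapsto f_yh$ is a homeomorphism from $E\times H$ onto $G$. By (T1), $G$ is a connected Lie group for a finer topology, and $G/H\to E$ is then a homeomorphism. If $k\geq1$, this map is $\Cc^k$ by (T2). It has constant rank, so it is a $\Cc^k$-diffeomorphism.

The group $H$ preserves $\mu_o$, so Lemma \ref{l:metric} gives an invariant Riemannian metric. The closure $\overline G$ of $G$ in the isometry group is a connected Lie group. It acts smoothly on $G/H$ with compact stabilizers. By Lemma \ref{l:simply}, it has a connected Lie subgroup $S$ such that $\psi(g):=go$ is a $\Cc^k$-diffeomorphism from $S$ onto $E$.

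For $g\in G$ we have $gY_o\law f_{go}Y_o$ and $c_{gx}=c_{go}c_x$. Both identities pass to the limit, so they hold for $g\in\overline G$. Applying the first to $gf_x$ gives $gY_x\law Y_{gx}$. Hence $L:=\psi^{-1}(Y_o)$ is a c\`adl\`ag Markov process on $S$ with left-invariant transitions, that is, a L\'evy process. The second identity shows that $\chi(g):=c_{go}$ is a homomorphism. Finally $Y_{\psi(g)}\law\psi(gL)$, and for this version Lemma \ref{l:time} gives $a_{\psi(g)}^{-1}=\varphi/\chi(g)$. This is the required representation. For $g=1$ it holds path by path.
\end{proof}

\section{A criterion for finite dimension}\label{s:smooth}

In this section and the next, $k\geq1$. We use Stefan's orbit theorem \cite{St}, which is valid in class $\Cc^1$, in the following form.
\begin{itemize}
\item[(T6)] Let a group be generated by the values of a set of curves. Suppose that this set is stable under conjugation by the group and under the shifts $h\mapsto h(t_0+\cdot)h(t_0)^{-1}$. Then each orbit is a connected, injectively immersed $\Cc^1$ submanifold. Its tangent space at $y$ is spanned by the velocities $\frac{d}{dt}h(t)y|_{t=0}$. A continuous map from a manifold to $E$ with values in one orbit is continuous for the manifold topology of that orbit.
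\end{itemize}

Let $N$ be the group generated by all the $H_x$. It is normal in $\Gamma$. We call its orbits \emph{leaves}, and we put $\ell:=No$ and $r:=\dim\ell$. Here (T6) is applied to the curves that take their values in a single $H_x$. Since $H\subset N$, we have $f_y\in N$ for $y\in\ell$. If $r=0$, then $H$ is trivial and Proposition \ref{p:lie} applies. We therefore assume $r\geq1$.

A \emph{block} is a closed set $F\ni o$ such that, for each $g\in G$, the set $gF$ is equal to $F$ or disjoint from it. By Lemma \ref{l:block}, a block is a $\Cc^1$ submanifold with contractible components. By Lemma \ref{l:closed}, $\ell$ is a block. So the leaves are closed contractible submanifolds, and they are the fibres of a bundle.

Let $\Sm$ be the set of finite positive measures $m$ on $E$ such that $\|g_jm-m\|\to0$ whenever $g_j\in N$ tends to $\id$ locally uniformly together with its first derivatives. This set is invariant under $\Gamma$, closed in total variation, and stable under $(m,m')\mapsto m\vee m'$. Consequently every finite measure $m$ has a largest minorant in $\Sm$, which we denote by $m^{\rm reg}$. For $g\in\Gamma$ we have $(gm)^{\rm reg}=g\,m^{\rm reg}$.

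If $m$ is carried by one leaf and is absolutely continuous on it, then $m\in\Sm$. For a continuous density this follows from the change of variables formula and Scheff\'e's lemma, and the general case follows by approximation in $L^1$. By dominated convergence, mixtures of such measures also belong to $\Sm$.

Let $\mu^r_x$ be the $r$-th iterate of the kernel $\mu$. It is the law of $Y_x(\mathbf e_r)$, where $\mathbf e_r$ is an independent variable with density $p_r(s):=e^{-s}s^{r-1}/(r-1)!$.

\begin{lemma}\label{l:smooth}
The measure $\mu_o^r$ dominates a non-zero mixture of measures, each of which is absolutely continuous on a leaf. In particular $(\mu_o^r)^{\rm reg}\neq0$.
\end{lemma}

\begin{proof}
By (T6) there are points $x_1,\dots,x_r$ and curves $h_i$ in $H_{x_i}$ whose velocities at $o$ form a basis of $T_o\ell$. Put $x_{r+1}:=o$ and $g_1:=f_{x_1}$. Define recursively $\bar z_i:=g_i^{-1}x_{i+1}$ and $g_{i+1}:=g_if_{\bar z_i}$. Then $g_io=x_i$, so $q_i:=g_i^{-1}h_ig_i$ is a curve in $H$. For $z\in E^r$ and $t\in\R^r$ put
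\[ \Psi_z(t):=q_1(t_1)f_{z_1}\,q_2(t_2)f_{z_2}\cdots q_r(t_r)f_{z_r}\,o. \]
Since $N$ is normal, each $\Psi_z$ takes its values in one leaf. Moreover $g_1\Psi_{\bar z}(t)=h_1(t_1)\cdots h_r(t_r)o$ has rank $r$ at $t=0$. So there are a neighbourhood $O$ of $\bar z$ and a cube $I\ni0$ such that $\Psi_z$ has rank $r$ on $I$ for all $z\in O$. For these $z$, the image under $\Psi_z$ of the uniform law on $I$ is absolutely continuous on a leaf.

Let $\mathbf z$ have law $\mu_o^{\otimes r}$. For $g\in G$, the point $g\,q_i(t_i)f_{\mathbf z_i}o=g\,q_i(t_i)\mathbf z_i$ has law $g\mu_o=\mu_{go}$. By induction, $\Psi_{\mathbf z}(t)$ has law $\mu_o^r$ for every fixed $t$. The same is true if $t$ is independent of $\mathbf z$ and uniform on $I$. It remains to restrict to the event $\{\mathbf z\in O\}$, which has positive probability because $\mu_o$ has full support.
\end{proof}

Call a pseudo-distance $\rho$ on $E$ \emph{admissible} if it is $G$-invariant and $\rho(o,y)\to0$ as $y\to o$ in $\ell$. It is then continuous on each leaf, and
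\[ F_\rho:=\{y\in\ell:\rho(o,y)=0\} \]
is a block. Any $H$-invariant measure $m\in\Sm$ gives an admissible pseudo-distance
\[ \rho_m(x,y):=\|f_xm-f_ym\|. \]
Indeed $gf_xm=f_{gx}m$ for $g\in G$, and $f_y\in N$ tends to $\id$ in the $\Cc^1$ sense as $y\to o$ in $\ell$.

\begin{prop}\label{p:crit}
If $F_\rho$ is discrete for some admissible $\rho$, then the compact subsets of $H$ have bounded dimension.
\end{prop}

\begin{proof}
For $x,y$ in the same leaf, let $\rho'(x,y)$ be the infimum of the $\rho$-diameters of the paths that join them in the leaf. This is a $G$-invariant family of continuous pseudo-distances on the leaves. Let $B\subset\ell$ be a small closed ball around $o$, so that $B\cap F_\rho=\{o\}$. For $y\in\ell\setminus B$ we have $\rho'(o,y)\geq\min_{\partial B}\rho(o,\cdot)>0$. By invariance, $\rho'$ is therefore a distance on each leaf $\ell'$, and it induces the topology of $\ell'$.

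The path-connected group $N$ acts transitively on $\ell'$ by isometries. By (T3) it acts through a connected Lie group $M_{\ell'}$, whose action on $\ell'$ is proper.

Disintegrate $\mu_o$ over the space of leaves. Each $h\in H$ preserves $\mu_o$ and every leaf, so it preserves almost every conditional probability. Using a countable dense subgroup of $H$, we see that for almost every leaf $\ell'$ the whole group $H$ preserves a probability on $\ell'$. If $C\subset\ell'$ is a compact set of probability greater than $1/2$, then $hC$ meets $C$ for all $h\in H$. By properness, the image of $H$ in $M_{\ell'}$ is relatively compact. By (T4), $H$ fixes a point of $\ell'$.

Let $J$ be the kernel of the action of $N$ on $\ell$. It is contained in $H$, so it fixes a point of almost every leaf. It is normal in $N$, so it fixes these leaves pointwise. Their union has full $\mu_o$-measure and is therefore dense. Thus $J$ is trivial, and $H\to M_\ell$ is a continuous injection. It embeds every compact subset of $H$ in the Lie group $M_\ell$.
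\end{proof}

\begin{prop}\label{p:scal}
In the scaling case, $X$ has a Lamperti representation of class $\Cc^k$ with $\chi\equiv1$.
\end{prop}

\begin{proof}
Here $Y=X$. For $j\geq1$ choose $\gamma_j\in\Gamma_o$ with $c(\gamma_j)=j$. The law of $X_o(\mathbf e_r/j)$ is $\gamma_j\mu_o^r$. Its regular part $m_j=\gamma_j(\mu_o^r)^{\rm reg}$ is $H$-invariant, and its mass is positive and independent of $j$. The pseudo-distance $\rho:=\sum_j2^{-j}\rho_{m_j}$ is admissible.

If $\rho(o,y)=0$, then the laws of $X_o(\mathbf e_r/j)$ and $X_y(\mathbf e_r/j)$ both dominate $m_j$. These laws converge weakly to $\delta_o$ and $\delta_y$, so $y=o$. Propositions \ref{p:crit} and \ref{p:lie} now give the result.
\end{proof}

\section{The exceptional case in dimension 2}\label{s:plane}

\begin{prop}\label{p:plane}
Let $E\subset\R^2$ be a simply connected domain and let $k\geq1$. If $X$ has no Lamperti representation of class $\Cc^k$, then it is a resampling process whose law has a continuous positive density.
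\end{prop}

\begin{proof}
By Propositions \ref{p:lie} and \ref{p:crit}, $H$ is not trivial and no $F_\rho$ is discrete. We will use twice the fact that a recurrent point of an increasing homeomorphism of a line is a fixed point.

\emph{Step 1: every block is discrete or equal to $E$.} Suppose that a block has dimension one. By Lemma \ref{l:block}, $G$ then preserves a fibration of $E$ by lines over a line $B$. As $H$ is path-connected, it acts on $B$ by increasing homeomorphisms. These preserve the image of $\mu_o$, a probability of full support, so they are all the identity. Each $h\in H$ thus acts on each fibre as an increasing homeomorphism, and it fixes its recurrent points. These points are dense, so $h=\id$. This contradicts $H\neq\{\id\}$.

It follows that $\ell=E$, and that every admissible pseudo-distance vanishes identically.

\emph{Step 2: the measure $\nu$.} Let $m$ be a finite, absolutely continuous, $H$-invariant measure. Then $m\in\Sm$ and $\rho_m=0$, so $m$ is $G$-invariant. By Lemma \ref{l:smooth}, the absolutely continuous part of $\mu_o^2$ is not zero. After normalization it gives a $G$-invariant probability $\nu$.

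A finite singular measure $m$ has derivative $0$ at Lebesgue-almost every point, and derivative $\infty$ at $m$-almost every point. Both properties of a point are preserved by the $\Cc^1$-diffeomorphisms that preserve $m$. Hence:
\begin{equation}\label{eq:sing}
\text{a singular measure invariant under $G$ or $H$ vanishes on each open orbit of that group.}
\end{equation}
In particular a finite $G$-invariant measure has a density $u$. The set of Lebesgue points of $u$ is non-empty and $G$-invariant, so it is all of $E$. At these points the change of variables formula gives $u(y)=u(o)/|\det Df_y(o)|$. Therefore $\nu$ has a continuous positive density, and every finite $G$-invariant measure is a multiple of $\nu$. So is every finite, absolutely continuous, $H$-invariant measure.

\emph{Step 3: $o$ is the only point fixed by $H$.} Let $y$ be fixed by $H$ and put $\Lambda(x):=f_x(y)$. Then $\Lambda(gx)=g\Lambda(x)$ for $g\in G$, so $\Lambda$ is onto. The set $\Lambda^{-1}(y)$ is a block different from $E$, so it is discrete. Its translates are the fibres of $\Lambda$. By Lemma \ref{l:block} and invariance of domain, $\Lambda$ is a covering map, hence a homeomorphism.

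The probability $\Lambda\nu$ is $G$-invariant, so it equals $\nu$. The orientation-preserving homeomorphism $\Lambda^2$ of the plane $E$ therefore has a recurrent point. By Brouwer's translation theorem \cite{Fr} it has a fixed point. As it commutes with $G$, we get $\Lambda^2=\id$. By (T5), $\Lambda$ has a fixed point. So $\Lambda=\id$ and $y=o$.

\emph{Step 4: one-dimensional orbits of $H$ are embedded lines.} Apply (T6) to the curves in $H$. Let $O$ be an orbit of dimension one and let $y\in O$. Choose a curve $h$ in $H$ whose velocity field $V(x):=\frac{d}{dt}h(t)x|_{t=0}$ does not vanish at $y$. Let $u$ be the density of $\nu$. Differentiating $\int\phi(h(t)x)\,\nu(dx)$ for test functions $\phi$ shows that the continuous field $uV$ has zero divergence in the sense of distributions. As $E$ is simply connected, there is a $\Cc^1$ function $w$ whose gradient is $uV$ rotated by a right angle.

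The field $V$ is tangent to $O$, so $w$ is constant on $O$. Near $y$, the level set of $w$ is a single arc. It follows that $O$ coincides with this arc near $y$, so $O$ is embedded. If $O$ were a circle, its inside would be $H$-invariant. The restriction of $\nu$ to the inside would then contradict Step 2. Hence $O$ is a line.

\emph{Step 5: conclusion.} Let $m$ be an $H$-invariant probability. Then $m$-almost every point is recurrent for each element of a countable dense subgroup of $H$. Such a point cannot lie on a one-dimensional orbit. Indeed, $H$ acts on that embedded line by increasing homeomorphisms, so the point would be fixed by $H$. By Step 3, $m$ is thus carried by $\{o\}$ and the countably many open orbits. By \eqref{eq:sing} and Step 2, $m$ is a convex combination of $\delta_o$ and $\nu$.

By \eqref{eq:c}, the image of $\nu$ under $x\mapsto\log c_x$ is a probability on $\R$ that is invariant under translation by $\log c(g)$, for all $g\in G$. Hence $c\equiv1$ and $X=Y$. The law of $X_o(t)$ is $H$-invariant, so the law of $X_x(t)$ has the form $p(t)\delta_x+(1-p(t))\nu$. The Markov property gives $p(s+t)=p(s)p(t)$, and right continuity gives $p(0+)=1$. So $p(t)=e^{-\kappa t}$, and $\kappa>0$ by Assumption \ref{as:supp}.
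\end{proof}

\section{L\'evy processes on contractible Lie groups}\label{s:levy}

We first choose triangular coordinates.

\begin{lemma}\label{l:coord}
Let $S$ be a contractible Lie group of dimension $d$, and let $\chi:S\to\R_+^*$ be a continuous homomorphism. There are $0\leq n\leq d/3$ and global coordinates on $S$ in which the group law has the form described in Theorem \ref{th:expl} and $\chi(x)=e^{-\alpha x_{n+1}}$ for some $\alpha\in\R$. Moreover $n=0$ if and only if $S$ is solvable.
\end{lemma}

\begin{proof}
The only contractible simple Lie group is $\widetilde{SL}_2(\R)$. So the Levi decomposition reads $S=R\rtimes\widetilde{SL}_2(\R)^n$, with $R$ simply connected and solvable. Write the Iwasawa decomposition as $\widetilde{SL}_2(\R)=PK$, where $P$ is solvable of dimension two and $K\simeq\R$. Then $B:=R\rtimes P^n$ is simply connected and solvable, and the product map $B\times K^n\to S$ is a diffeomorphism. The homomorphism $\chi$ is trivial on the Levi factor.

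Choose a basis $e_{n+1},\dots,e_d$ of the Lie algebra of $B$ such that $\fr b_i:=\operatorname{span}(e_i,\dots,e_d)$ is a subalgebra and $\fr b_{i+1}$ is an ideal of $\fr b_i$. If $\chi\not\equiv1$, take for $\fr b_{n+2}$ the kernel of $d\chi$ in $\fr b_{n+1}$. Let $B_i$ be the corresponding subgroups. With $(x_1,\dots,x_n)\in K^n$, the formula
\[ g=\exp(x_de_d)\cdots\exp(x_{n+1}e_{n+1})\cdot(x_1,\dots,x_n) \]
defines global coordinates, in which $\chi$ has the stated form.

For $i\leq n$, $x_i$ parametrizes the coset in $P\backslash\widetilde{SL}_2(\R)$ of the $i$-th factor of $g$. So $(x\star z)_i$ depends only on $x_i$ and $z$. For $i>n$, $(x_1,\dots,x_i)$ parametrizes the coset $B_{i+1}g$, so $(x\star z)_i$ depends only on these coordinates and $z$. Left multiplication by $\exp(te_i)$ is well defined on these cosets. It adds $t$ to $x_i$, leaves $x_1,\dots,x_{i-1}$ unchanged, and commutes with right multiplications. Hence $(x\star z)_i-x_i$ does not depend on $x_i$.
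\end{proof}

The next lemma is a version in global coordinates of the known description of L\'evy processes on Lie groups by stochastic equations \cite{Es,AK}. For the affine group it is \cite[Proposition 5.1]{V}.

\begin{lemma}\label{l:levy}
Let $x\star z=x+Q(x,z)$ be a smooth group law on $\R^d$ with neutral element $0$, and let $U$ be a L\'evy process on $(\R^d,\star)$. Then \eqref{eq:U} holds for some L\'evy process $Z$ on $(\R^d,+)$.
\end{lemma}

\begin{proof}
Smooth functions with compact support belong to the domain of the generator of $U$ \cite{Hu}. By localization, $U$ is a semimartingale. Let $R(x,y):=x^{-1}\star y$. Write $R',R''$ for the derivatives of $R$ in $y$ at $(U(s-),U(s-))$, and $Q',Q''$ for those of $Q$ in $z$ at $(U(s-),0)$. Define
\[ Z(t):=\int_0^tR'\,dU+\frac12\int_0^tR''\,d[U]^c+\sum_{s\leq t}\big[R(U(s-),U(s))-R'\,\delta U(s)\big]. \]
Since $R(x,x)=0$, the Taylor expansion that proves It\^o's formula shows that $Z(t)-Z(s)$ is the limit in probability of $\sum_jR(U(t_j),U(t_{j+1}))$, along partitions of $[s,t]$ whose mesh tends to $0$. The terms of these sums are increments of $U$ in the group. So $Z$ has independent stationary increments, and it is a L\'evy process.

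The identity $Q(x,R(x,y))=y-x$ gives $Q(U(s-),\delta Z(s))=\delta U(s)$. Differentiating it twice at $y=x$ gives $Q'R'=I$ and $Q''(R'\cdot,R'\cdot)=-Q'R''$. Therefore
\[ \int_0^tQ'\,dZ=U(t)-\frac12\int_0^tQ''\,d[Z]^c-\sum_{s\leq t}\big[Q(U(s-),\delta Z(s))-Q'\,\delta Z(s)\big]. \]
As $[Z]^c_t=t\sigma$, this is \eqref{eq:U}.
\end{proof}

When $Q(x,z)$ is linear in $z$, only the stochastic integrals remain in \eqref{eq:U}.

\section{Proofs of the main theorems}\label{s:proofs}

\subsection{Proof of Theorem \ref{th:d}}

Since $H\subset\Sym(X_o)$, part (ii) follows from Proposition \ref{p:lie}. We prove (i). Note first that, in any Lamperti representation,
\begin{equation}\label{eq:esc}
\PP(X_{\psi(g)}(t)\in C)\to0\qquad\text{as }g\to\infty\text{ within }\ker\chi,
\end{equation}
because $gx\to\infty$ for each $x\in S$.

In the scaling case, Proposition \ref{p:scal} gives a representation with $\chi\equiv1$. Then \eqref{eq:esc} gives (F), whatever the original components were. So both sides of the equivalence are true.

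Consider the rigid case, in which the components have not been modified. If $X$ has a representation of class $\Cc^k$, then the left translations form a family of $\Cc^k$ components, so they belong to $\Gamma$. Since $c(\Gamma_o)=\{1\}$, we get $\chi(g)=c_{\psi(g)}$, and \eqref{eq:esc} is (F).

Conversely, assume (F). We may suppose $r\geq1$. Let $m:=(\mu_o^r)^{\rm reg}$, which is $H$-invariant and is not zero by Lemma \ref{l:smooth}. By Propositions \ref{p:crit} and \ref{p:lie}, it suffices to show that $F_{\rho_m}$ is discrete.

Suppose that it is not. By Lemma \ref{l:block}, its component through $o$ is a contractible manifold of positive dimension, so it is not compact. As it is closed in $E$, there are $y_j\in F_{\rho_m}$ with $y_j\to\Delta$. We have $c_{y_j}=1$, because $c$ is trivial on each $H_x$ and hence on $N$. We also have $m=f_{y_j}m\leq\mu^r_{y_j}$. Let $C$ be compact and $T>0$. Since $p_r\leq1$, the change of variable $s=a_{y_j}(t)$ gives
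\[ m(C)\leq\EE\int_0^\infty p_r(s)\mathbf 1_C(Y_{y_j}(s))\,ds\leq\sup_{x\in C}c_x\int_0^T\PP(X_{y_j}(t)\in C)\,dt+\EE\int_{a_{y_j}(T)}^\infty p_r(s)\,ds. \]
The first term on the right tends to $0$ as $j\to\infty$, by (F). By \eqref{eq:a}, $a_{y_j}(T)$ has the law of $a_o(T)$. So the second term does not depend on $j$, and it tends to $0$ as $T\to\infty$ by Lemma \ref{l:time}. Hence $m=0$, a contradiction.\qed

\subsection{Proof of Theorem \ref{th:2}}

Suppose that $X$ has a Lamperti representation of class $\Cc^k$. A simply connected Lie group of dimension two is isomorphic to $\R^2$ with the law
\begin{equation}\label{eq:law2}
x\star z=(x_1+z_1,\ x_2+e^{\beta x_1}z_2),\qquad\beta\in\{0,1\}.
\end{equation}
We can assume $\chi(x)=e^{-\alpha x_1}$. For $\beta=1$ this holds because $\chi$ is trivial on commutators, and for $\beta=0$ it holds after a linear change of coordinates. Lemma \ref{l:levy} then gives \eqref{eq:V}. Thus (D) implies (a), by Theorem \ref{th:d}(ii). For $k\geq1$, Proposition \ref{p:plane} shows that (a) or (b) holds.

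Suppose that both hold. The process $(\xi,\int_0^\cdot e^{\beta\xi(s-)}d\eta(s))$ is a L\'evy process for the law \eqref{eq:law2}, and by (b) it is piecewise constant. Its positions after the first two jumps are $J_1$ and $J_1\star J_2$, where $J_1,J_2$ are independent with the same law. By (b) these two positions are independent with law $\nu':=\psi^{-1}\nu$. So $\nu'$ is invariant under left translation by $\nu'$-almost every element. As it has full support, it is invariant under all left translations. This is impossible on a non-compact group.\qed

\subsection{Proof of Theorem \ref{th:expl} and Corollary \ref{cor:3}}

Write $L$ in the coordinates of Lemma \ref{l:coord} and apply Lemma \ref{l:levy}. If $\alpha\neq0$, then $x\mapsto x_{n+1}$ is a homomorphism, so $Q_{n+1}(x,z)=z_{n+1}$ and $U_{n+1}=Z_{n+1}$. In all cases $1/\chi(L)=e^{\alpha Z_{n+1}}$. This proves the theorem.

For the corollary we first check that $E$ is contractible, by Hopf's argument. The product $\Pi(y,x):=f_y(x)$ has the two-sided unit $o$. Since $E$ is simply connected, $\Pi^*v=v\times1+1\times v$ for all $v\in H^2(E;\mathbb Q)$. As $v^2=0$ in dimension three, we get $0=\Pi^*(v^2)=2\,v\times v$, so $v=0$. For a non-compact connected $3$-manifold, $H_2(E;\mathbb Z)$ is torsion-free and $H_3(E;\mathbb Z)=0$. Thus $E$ is acyclic and simply connected, hence contractible, and Theorem \ref{th:d} applies.

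If $S$ is not solvable, it is $\widetilde{SL}_2(\R)$ and $\chi\equiv1$. Otherwise its Lie algebra has an abelian ideal of dimension two. Then $S$ is $\R\times\R^2$ with the law $(x_1+z_1,x'+e^{x_1M}z')$ for some matrix $M$. The homomorphism $-\log\chi$ has the form $\alpha x_1+\langle a,x'\rangle$ with $M^\top a=0$. Lemma \ref{l:levy} gives the formula for $U$. Finally $\langle a,\int_0^te^{\xi(s-)M}d\eta(s)\rangle=\langle a,\eta(t)\rangle$, which gives the formula for $\varphi$.\qed

\section{Technical results}\label{s:tech}

The first two lemmas use the notation of Section \ref{s:smooth}, but none of its results. The spectral sequence argument in the first goes back to Borel and Serre \cite{BS}.

\begin{lemma}\label{l:block}
A block $F$ is a $\Cc^1$ submanifold of $E$, and its translates are the fibres of a locally trivial bundle $E\to B$ over a manifold. The component of $o$ in $F$ is also a block. If $F$ is connected, then $F$ and $B$ are contractible.
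\end{lemma}

\begin{proof}
For $y\in F$, the diffeomorphism $f_y$ preserves $F$ and sends $o$ to $y$. A locally compact subset of $\R^d$ that is homogeneous under local ambient $\Cc^1$-diffeomorphisms is a $\Cc^1$ submanifold \cite{RSS}. So $F$ is a $\Cc^1$ submanifold. An element of $G$ that preserves $F$ permutes its components, so the component of $o$ is a block.

Let $T$ be a small disc through $o$, transverse to $F$ and of complementary dimension. The map $\Theta(t,z):=f_t(z)$ from $T\times F$ to $E$ is a local diffeomorphism at $(o,o)$. If $f_tF$ meets $f_{t'}F$, then $z:=f_t^{-1}(t')$ belongs to $F$, is close to $o$, and satisfies $\Theta(t,z)=\Theta(t',o)$. For $T$ small enough this forces $t=t'$. So $\Theta$ is injective, and it is open by invariance of domain. Its translates under $G$ are bundle charts. The base is Hausdorff, because the relation $f_x^{-1}y\in F$ is closed and the quotient map is open.

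If $F$ is connected, then $B$ is simply connected. Fix a field of coefficients, and let $p$ and $q$ be the largest degrees in which $B$ and $F$ have non-zero homology. The term $H_p(B)\otimes H_q(F)$ survives in the Serre spectral sequence. As $E$ is contractible, $p=q=0$. This holds for every field, so $B$ is acyclic and hence contractible. By the homotopy exact sequence, $F$ is contractible too.
\end{proof}

The next proof adapts the developing map of a Lie foliation \cite{Fe} to class $\Cc^1$.

\begin{lemma}\label{l:closed}
The leaf $\ell$ is a closed embedded submanifold of $E$. In particular it is a block.
\end{lemma}

\begin{proof}
Write $x\equiv y$ if $Nx=Ny$. Since $N$ is normal and contains $H$, the classes form the group $G/N$, and the class of $gx$ is the product of the classes of $go$ and $x$. Choose a disc $T$ through $o$, transverse to $\ell$ and of dimension $d-r$, and a neighbourhood $P$ of $o$ in the manifold $\ell$. Take them so small that $(t,z)\mapsto f_t(z)$ is a diffeomorphism from $T\times P$ onto an open set. On that set define $\tau(f_t(z)):=t$. Then $\tau(x)\equiv x$ and $\tau^{-1}(o)=P$.

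Let $a,b$ be continuous maps from a manifold to $E$, with $a\equiv b$ everywhere and $a(w_0)=b(w_0)=o$. We claim that
\begin{equation}\label{eq:germ}
\tau\circ a=\tau\circ b\quad\text{near }w_0.
\end{equation}
Indeed, $f_{\tau(a)}^{-1}(b)$ is continuous, takes its values in $\ell$, and equals $o$ at $w_0$. By (T6) it lies in $P$ near $w_0$, which is \eqref{eq:germ}.

For $t,t'\in T$ near $o$, put $t\cdot t':=\tau(f_t(t'))$ and $t^{-1}:=\tau(f_t^{-1}(o))$. The group axioms hold modulo $\equiv$, so by \eqref{eq:germ} they hold near $o$. For the same reason,
\begin{equation}\label{eq:tau}
\tau(f_y(x))=\tau(y)\cdot\tau(x)\ \text{ near }(o,o),\qquad\tau\circ h=\tau\ \text{ near }o,\ \text{ for each }h\in H.
\end{equation}
A locally Euclidean local group is locally isomorphic to a Lie group \cite{Go}. So we may regard $\tau$, near $o$, as taking its values in a Lie group $\Sigma$.

Call a germ at $x$ \emph{distinguished} if it is the germ of $s\cdot(\tau\circ g^{-1})$ for some $s\in\Sigma$ and some $g\in G$ with $go=x$. By the second identity in \eqref{eq:tau}, such a germ is determined by its value $s$ at $x$. By the first, there is an open neighbourhood $V$ of $o$, independent of $s$ and $g$, such that $s\cdot(\tau\circ g^{-1})$ has a distinguished germ at each point of $gV$. As $s$ varies, these maps give each distinguished germ over $gV$ exactly once. So the distinguished germs form a covering space of $E$. Since $E$ is simply connected, there is a continuous map $D:E\to\Sigma$ all of whose germs are distinguished. Two such maps that agree at one point are equal.

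For $h\in H_x$, the map $D\circ h$ has distinguished germs and agrees with $D$ at $x$. So $D$ is $N$-invariant. Near any point $x$, the level set of $D$ through $x$ coincides with $f_x(P)\subset Nx$. Hence the level set through $o$ is a closed embedded submanifold, and it is partitioned into relatively open leaves. Each of these leaves is then closed.
\end{proof}

The last lemma is pure Lie theory. Its solvable case is classical \cite{GW}, and related results are given in \cite{CKL}. We include a proof for lack of a reference for the general case.

\begin{lemma}\label{l:simply}
Let a connected Lie group $G$ act faithfully and transitively on a contractible manifold, with compact stabilizer $K$. Then $G$ has a connected Lie subgroup $S$ such that $S\to G/K$ is a diffeomorphism.
\end{lemma}

\begin{proof}
It suffices to find a subalgebra $\fr s$ with $\fr g=\fr s\oplus\fr k$ as vector spaces. Indeed, the corresponding subgroup $S$ then has an open orbit. It acts by isometries of an invariant Riemannian metric, so this orbit is also closed. Thus $S\to G/K$ is a covering, hence a diffeomorphism.

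Let $\fr g=\fr l\ltimes\fr r$ be a Levi decomposition and let $\pi:\fr g\to\fr l$ be the projection. Choose an Iwasawa decomposition $\fr l=\fr u\oplus\fr a\oplus\fr n$, with Cartan involution $\theta$, such that $\pi(\fr k)\subset\fr u$. By Weyl's theorem, $[\fr u,\fr u]$ generates a compact subgroup of $G$. By (T4), this subgroup is conjugate into $K$. So $\pi(\fr k)$ contains a semisimple subalgebra of the same dimension as $[\fr u,\fr u]$, and therefore contains $[\fr u,\fr u]$.

The Iwasawa decomposition splits along the simple ideals $\fr l_i$ of $\fr l$, and each $\fr u_i/[\fr u_i,\fr u_i]$ has dimension at most one. Choose a set $I$ of indices such that the lines $\fr u_i/[\fr u_i,\fr u_i]$, $i\in I$, span a complement of $\pi(\fr k)/[\fr u,\fr u]$ in $\fr u/[\fr u,\fr u]$.

\emph{Claim: for $i\in I$ there is $w_i\in\fr u_i\setminus[\fr u_i,\fr u_i]$ such that $\R w_i+\fr a_i+\fr n_i$ is a subalgebra.}

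We drop the index $i$. Let $\omega$ be a non-zero linear form on $\fr u$ that vanishes on $[\fr u,\fr u]$. Let $\fr l_\alpha$ be the restricted root spaces, with $\fr l_0=\fr m\oplus\fr a$. If $\omega(\fr m)\neq0$, we take $w\in\fr m$. Assume then that $\omega(\fr m)=0$. Let $\beta$ be a positive root of minimal height such that $\omega\circ(1+\theta)$ does not vanish on $\fr l_\beta$. The representation theory of $\fr{sl}_2$ gives
\begin{equation}\label{eq:root}
\fr l_\beta=[V,\fr l_{\beta-\alpha}]\qquad\text{if }\langle\alpha,\beta\rangle>0\text{ and }0\neq V\in\fr l_\alpha.
\end{equation}
Suppose that $\beta$ is not simple, and take a simple root $\alpha$ with $\langle\alpha,\beta\rangle>0$. For $V\in\fr l_\alpha$ and $V'\in\fr l_{\beta-\alpha}$ we have
\[ (1+\theta)[V,V']=[(1+\theta)V,(1+\theta)V']-(1+\theta)[\theta V,V']. \]
The form $\omega$ vanishes on both terms on the right, by the minimality of $\beta$ and because $\omega(\fr m)=0$. With \eqref{eq:root}, this contradicts the choice of $\beta$. So $\beta$ is simple.

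Now \eqref{eq:root} with $\alpha=\beta$ gives $\fr l_\beta=\R V+[V,\fr m]$ for every non-zero $V\in\fr l_\beta$. The form $\omega\circ(1+\theta)$ vanishes on $[V,\fr m]$, so it does not vanish at $V$. Hence $\dim\fr l_\beta=1$. With $w:=(1+\theta)V$, the space $\R w+\fr a+\fr n$ equals $\fr l_{-\beta}+\fr a+\fr n$. It is a subalgebra because $\beta$ is simple and $[\theta V,V]\in\fr a$. This proves the claim.

The subalgebra $\fr s_0:=\fr a+\fr n+\sum_{i\in I}\R w_i$ is a complement of $\pi(\fr k)$ in $\fr l$. So $\fr p:=\fr s_0\ltimes\fr r$ satisfies $\fr p+\fr k=\fr g$ and $\fr p\cap\fr k\subset\fr r$. An element $W$ of $[\fr p,\fr p]\cap\fr k$ therefore lies in $[\fr g,\fr r]$, so $\ad W$ is nilpotent. It is also semisimple, because $W\in\fr k$. Thus $W$ is a central element of $\fr g$ that lies in $\fr k$, and $W=0$ by faithfulness. We can then choose a complement $\fr s$ of $\fr p\cap\fr k$ in $\fr p$ that contains $[\fr p,\fr p]$. It is a subalgebra, and $\fr g=\fr s\oplus\fr k$.
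\end{proof}

\end{document}
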